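\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{The Monge problem for Finsler distances\\ by recurrence in the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent Abstract:\\
We give a short proof of the theorem of Bernard and Buffoni on optimal maps for
Finsler distances and supercritical Ma\~n\'e potentials. The manifold is not
decomposed into transport rays. The covectors calibrated by a Kantorovich potential
for a given time form a set of finite $n$-dimensional measure, and the argument of
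Poincar\'e's recurrence theorem, applied in this set, prevents mass from splitting.

\medskip
\noindent R\'esum\'e:\\
Nous donnons une preuve courte du th\'eor\`eme de Bernard et Buffoni sur les
applications optimales pour les distances de Finsler. Un argument de r\'ecurrence
dans le fibr\'e cotangent remplace la d\'ecomposition en rayons de transport.
\end{small}

\bigskip

Monge's problem asks for a map $F$ that sends a probability measure $\mu_0$ to
another one $\mu_1$ with the least total cost $\int c(x,F(x))\,d\mu_0$.
Kantorovich's relaxation, in which the mass at a point may be split, always has a
solution. When $c$ is a distance it usually has many, and one must select a solution
that does not split.

For the Euclidean distance, Sudakov \cite{Su} proposed to cut the space into segments,
the transport rays, and to solve a problem on each of them. The first complete proof,
under additional hypotheses and by another method, is due to Evans and Gangbo
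\cite{EG}. Sudakov's program was carried out in \cite{CFM,TW,Am}, then on Riemannian
manifolds by Feldman and McCann \cite{FM}. Bernard and Buffoni \cite{BB} treated
Finsler distances and Ma\~n\'e potentials on compact manifolds, and Figalli \cite{Fi}
removed compactness. These proofs rest on a Lipschitz property of the direction of
the rays. In \cite{BB} it is imported from weak KAM theory \cite{Fa}, and is used to
cover the rays by countably many measurable families to which Fubini's theorem
applies.

Two other approaches are close to ours. Champion and De Pascale \cite{CD} treat norms
on $\Rm^n$ without disintegrating measures, through a density property of the
transport set. Bianchini and Cavalletti \cite{BC} work in non-branching metric
spaces. They disintegrate $\mu_0$ along the rays, and show that the conditional
measures have no atoms as soon as uncountably many translates along the rays of any
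set of positive measure have positive measure. They verify this condition by measure
contraction. Disintegration along rays also underlies the recent work \cite{AM} on
more general Lagrangians.

Our proof takes place in the cotangent bundle, where translation along geodesics is
a flow of diffeomorphisms. Orbits do not branch there, and null sets are preserved
for free. All that is needed is a set of finite measure in which to translate, and
the first variation formula provides one. We thus use no maximal rays, no regularity
of their directions, no separate treatment of their ends, no disintegration or
Fubini argument, and no volume distortion or density estimate. Apart from elementary
measure theory and the basic facts on geodesics, we rely on Rademacher's theorem and
on Kantorovich duality for continuous costs.

The ingredients taken separately are known. Selection by a secondary cost, and the
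penalization in Proposition \ref{monotone}, come from \cite{AP,AKP}. The cost $c^2$
is the one chosen in \cite{BB}. The change of variables in Proposition \ref{finite}
is Minty's \cite{Mi,AA}; it was applied to transport plans for non-degenerate costs
in \cite{MPW}, and a related result on semi-concave functions is in \cite{Ar}. The
use of uncountably many disjoint translates is the idea of \cite{BC} recalled above.
Our contribution is to combine the last two ideas in phase space, which makes the
analysis of rays unnecessary.

\section{Introduction}

We state the result for Finsler distances and for Ma\~n\'e potentials, and reduce the
second statement to the first. Throughout, $M$ is a smooth compact connected manifold
without boundary, of dimension $n\geq1$.

\subsection{Optimal maps for Finsler distances}

A $C^2$ Finsler metric is a function $(x,v)\mapsto\|v\|_x\geq0$ on $TM$, convex and
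positively $1$-homogeneous in $v$, such that outside the zero section it is $C^2$ and
the Hessian of $v\mapsto\|v\|_x^2$ is positive definite. No symmetry is assumed. The
Finsler distance $c(x,y)$ is the infimum of the lengths
$\int\|\dot\gamma\|_\gamma\,dt$ of the curves from $x$ to $y$. A transport map is a
Borel map $F:M\to M$ such that $F_\sharp\mu_0=\mu_1$.

\begin{thm}[\cite{BB}]\label{finsler}
Let $c$ be the distance of a $C^2$ Finsler metric, and let $\mu_0$, $\mu_1$ be Borel
probability measures on $M$, with $\mu_0$ absolutely continuous. Then some transport
map minimizes $\int c(x,F(x))\,d\mu_0$ among all transport maps.
\end{thm}

\subsection{Optimal maps for Ma\~n\'e potentials}

A Tonelli Lagrangian is a $C^2$ function $L:TM\to\Rm$ that is superlinear in $v$ and
has $\partial_v^2L$ positive definite. Its Ma\~n\'e potential $c^L(x,y)$ is the
infimum of the actions $\int_0^TL(\gamma,\dot\gamma)\,dt$ of the curves from $x$ to
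$y$, over all $T>0$. We call $L$ \emph{supercritical} if it lies strictly above
Ma\~n\'e's critical value, that is, if $c^{L-k}$ is finite for some $k>0$.

\begin{thm}[\cite{BB}]\label{mane}
Theorem \ref{finsler} also holds for the cost $c^L$, where $L$ is any supercritical
Tonelli Lagrangian.
\end{thm}

In \cite{BB}, supercriticality is expressed by the inequality $c^L(x,y)+c^L(y,x)>0$
for $x\neq y$, but it is used in the above sense, through the reduction to Finsler
distances. The inequality alone is slightly weaker, and we show in the appendix that
Theorem \ref{mane} would be false under it.

\subsection{From Ma\~n\'e potentials to Finsler distances}

The following fact is due to Iturriaga and S\'anchez-Morgado \cite{ISM}, see also
\cite{CIPP}. We recall the construction, in order to check the $C^2$ regularity.

\begin{prop}
If $L$ is supercritical, then $c^L(x,y)=c(x,y)+f(y)-f(x)$, where $c$ is the distance
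of a $C^2$ Finsler metric and $f$ is smooth. If $L>0$, one can take $f=0$.
\end{prop}

\begin{proof}
Let $H(x,p)=\max_v(p(v)-L(x,v))$, a $C^2$ function. The function
$w=c^{L-k}(x_0,\cdot)$ increases along any curve by at most the action of $L-k$.
Hence it is Lipschitz and $H(x,dw_x)\leq-k$ almost everywhere. As $H$ is convex in
$p$, mollification and a partition of unity give a smooth $f$ with $H(x,df_x)<0$.
Replacing $L$ by $L-df$, we may assume that $H(x,0)<0$, which means $L>0$.

The convex sets $\{H(x,\cdot)\leq0\}$ then contain $0$ in their interior and have
positively curved boundaries. By the implicit function theorem, their gauges define a
$C^2$ Finsler metric on $T^*M$. Its dual is a $C^2$ Finsler metric on $TM$, given for
$v\neq0$ by
$$
\|v\|_x=\max_{H(x,p)\leq0}p(v)=\min_{t>0}\,tL(x,v/t).
$$
So the action of a curve is at least its length, with equality for a suitable
parametrization of a shortest curve. Thus $c^L=c$.
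\end{proof}

The term $f(y)-f(x)$ adds the same constant to the cost of all transport maps, so
Theorem \ref{mane} follows from Theorem \ref{finsler}.

\subsection{Conventions}

From now on $c$ is a Finsler distance. Let $P:T^*M\to M$ be the projection and
$\Sigma\subset T^*M$ the compact set of unit covectors. The geodesic flow $\Phi_t$ is
the Hamiltonian flow of half the square of the dual metric. This Hamiltonian is $C^2$
outside the zero section, so the flow is $C^1$ there, and it preserves $\Sigma$. For
$\xi\in\Sigma$ we set $\gamma_\xi(t)=P(\Phi_t\xi)$. Two classical facts will be used,
see \cite{BCS}.
\begin{itemize}
\item The curve $\gamma_\xi$ is an extremal of the length, with unit speed and with
initial momentum $\partial_v\|\dot\gamma_\xi(0)\|=\xi$.
\item For all $x,y$, there is $\xi\in\Sigma$ with $\gamma_\xi(0)=x$ and
$\gamma_\xi(c(x,y))=y$.
\end{itemize}
They need no more than $C^2$ regularity. Indeed, a shortest curve exists by Ascoli's
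theorem. When parametrized by arclength it satisfies the Euler--Lagrange equation in
integrated form, so its momentum is Lipschitz and solves Hamilton's equations.

We denote by $\mH^n$ the $n$-dimensional Hausdorff measure of an auxiliary Riemannian
metric on $T^*M$.

\section{Transport plans}

A transport plan is a probability measure on $M\times M$ with marginals $\mu_0$ and
$\mu_1$. The plans form a weakly compact convex set, and so does the non-empty set
$\mO$ of those that minimize $\int c\,d\mu$. Each transport map $F$ induces the plan
$(Id\times F)_\sharp\mu_0$, which has the same cost. Theorem \ref{finsler} is
therefore contained in the following statement, which is Theorem 3 of \cite{BB}. We
write $\sigma=c^2$.

\begin{thm}\label{secondary}
If $\mu_0$ is absolutely continuous, then exactly one plan minimizes
$\int\sigma\,d\mu$ on $\mO$, and it is induced by a transport map.
\end{thm}

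A minimizer exists by compactness. We fix one, $\mu$, for the rest of the proof.

We use Kantorovich duality in its simplest form \cite[Chapter 1]{Sa}: \emph{if
$\kappa$ is continuous on $M\times M$, there are continuous functions $\varphi,\psi$
on $M$ such that $\kappa(x,y)-\varphi(x)-\psi(y)$ is non-negative, and has zero
integral for every plan that minimizes $\int\kappa$.}

\section{Kantorovich potential and calibrated covectors}

Take $\varphi,\psi$ as above for $\kappa=c$, and set $u(x)=\max_z(\psi(z)-c(x,z))$.
The triangle inequality and the bounds $\psi\leq u\leq-\varphi$ give
\begin{equation}\label{potential}
u(y)-u(x)\leq c(x,y)\quad\text{for all $x,y$, with equality $\mu$-almost everywhere.}
\end{equation}
In particular $u$ is Lipschitz.

\begin{defn}
For $T>0$, the covectors \emph{calibrated during time $T$} are the elements of the
compact set
$$
K_T=\{\xi\in\Sigma:\ u(\gamma_\xi(T))-u(\gamma_\xi(0))=T\}.
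$$
\end{defn}

By \eqref{potential}, the function $t\mapsto u(\gamma_\xi(t))-t$ is non-increasing.
So $\xi\in K_T$ if and only if this function is constant on $[0,T]$, and
\begin{equation}\label{shift}
\Phi_s(K_T)\subset K_\epsilon\quad\text{whenever } s\geq0,\ \epsilon>0,\ s+\epsilon\leq T.
\end{equation}

\begin{prop}\label{finite}
For each $\epsilon>0$ we have $\mH^n(K_\epsilon)<\infty$. Moreover, if
$\xi\in K_\epsilon$ and $u$ is differentiable at $x=P(\xi)$, then $\xi=du_x$.
\end{prop}

\begin{proof}
Cover $M$ by the unit balls of finitely many charts with range $\Rm^n$. We work in
one of them, and consider the covectors $\xi=(x,p)\in K_\epsilon$ with $|x|\leq1$.
Decreasing $\epsilon$ enlarges $K_\epsilon$, so we may assume that $\gamma_\xi$ stays
in the ball of radius $2$ during $[0,\epsilon]$. Let $\ell(h)$ be the length of the
curve
$$
t\longmapsto\gamma_\xi(t)+(1-t/\epsilon)h,\qquad 0\leq t\leq\epsilon,
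$$
which joins $x+h$ to $\gamma_\xi(\epsilon)$. There is $r>0$, independent of $\xi$,
such that for $|h|\leq r$ the velocities of these curves stay in a fixed compact set
disjoint from the zero section. For such $h$, the function $\ell$ is $C^2$, with
second derivatives bounded independently of $\xi$. We have $\ell(0)=\epsilon$, and
$d\ell(0)=-p$ by the first variation formula. Since
$u(x)+\epsilon-u(x+h)\leq\ell(h)$ by \eqref{potential}, there is a constant $C>0$,
independent of $\xi$, such that
\begin{equation}\label{below}
u(x+h)\geq u(x)+p\cdot h-C|h|^2\qquad\text{for }|h|\leq r.
\end{equation}
This gives $p=du_x$ if $u$ is differentiable at $x$.

Now take two such covectors $(x,p)$ and $(x',p')$ with $|x'-x|\leq r$. Adding the two
inequalities \eqref{below} gives $(p'-p)\cdot(x'-x)\geq-2C|x'-x|^2$. In terms of
$z=p+3Cx$ and $z'=p'+3Cx'$, this reads
$$
(z'-z)\cdot(x'-x)\geq C|x'-x|^2,\qquad\text{whence}\qquad|x'-x|\leq|z'-z|/C.
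$$
Thus, on the part of $K_\epsilon$ lying above a subset of the unit ball of diameter
at most $r$, both $x$ and $p=z-3Cx$ are Lipschitz functions of $z$. This part is a
Lipschitz image of a bounded subset of $\Rm^n$, and finitely many such parts cover
$K_\epsilon$.
\end{proof}

\section{Recurrence}

The next statement replaces the Fubini theorem along rays.

\begin{prop}\label{recurrence}
Let $A\subset K_{2\epsilon}$ be a compact set such that $\Phi_s(A)\cap A=\emptyset$
for $0<s\leq\epsilon$. Then $P(A)$ has zero Lebesgue measure.
\end{prop}

\begin{proof}
The compact sets $\Phi_s(A)$, $0\leq s\leq\epsilon$, are pairwise disjoint. By
\eqref{shift} they lie in $K_\epsilon$, which has finite $\mH^n$ measure. As there
are uncountably many values of $s$, one of these sets is $\mH^n$-null. Its image
under the Lipschitz map $P\circ\Phi_{-s}:\Sigma\to M$ is $P(A)$.
\end{proof}

\section{The selected plan is a map}

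We first show that $\mu$ cannot be improved by exchanging two targets.

\begin{prop}\label{monotone}
The plan $\mu$ is concentrated on an increasing union $\Gamma=\bigcup_j\Gamma_j$ of
compact sets, on which $u(y)-u(x)=c(x,y)$, and such that for all
$(x,y),(x',y')\in\Gamma$ the inequality
\begin{equation}\label{first}
c(x,y')+c(x',y)\leq c(x,y)+c(x',y')
\end{equation}
implies
\begin{equation}\label{second}
\sigma(x,y')+\sigma(x',y)\geq\sigma(x,y)+\sigma(x',y').
\end{equation}
\end{prop}

\begin{proof}
For each integer $k\geq1$, let $\nu_k$ be an optimal plan for the cost $kc+\sigma$.
Duality provides a function
$$
g_k(x,y)=kc(x,y)+\sigma(x,y)-\varphi_k(x)-\psi_k(y)\geq0
\qquad\text{with}\qquad\int g_k\,d\nu_k=0.
$$
Along a subsequence, $\nu_k$ converges to a plan $\nu$, and $\nu\in\mO$ because
$c+\sigma/k\to c$ uniformly. Since $\mu$ and $\nu_k$ have the same marginals and
$\mu\in\mO$,
$$
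0\leq\int g_k\,d\mu=\int(kc+\sigma)\,d(\mu-\nu_k)\leq\int\sigma\,d(\mu-\nu_k)
\longrightarrow\int\sigma\,d(\mu-\nu)\leq0.
$$
So $g_k\to0$ $\mu$-almost everywhere along a further subsequence. By inner
regularity, $\mu$ is concentrated on an increasing union $\Gamma$ of compact sets on
which this convergence and the equality in \eqref{potential} hold. If two points of
$\Gamma$ satisfy \eqref{first}, then
$$
\sigma(x,y)+\sigma(x',y')-\sigma(x,y')-\sigma(x',y)\leq g_k(x,y)+g_k(x',y')
\longrightarrow0.\qedhere
$$
\end{proof}

We now lift $\Gamma_j$ to phase space. Let $G_j$ be the compact set of pairs
$(\xi,t)\in\Sigma\times[0,\infty)$ such that
$$
(\gamma_\xi(0),\gamma_\xi(t))\in\Gamma_j\qquad\text{and}\qquad
c(\gamma_\xi(0),\gamma_\xi(t))=t.
$$
Every point of $\Gamma_j$ arises from such a pair. If $(\xi,t)\in G_j$ and $t>0$,
then $\xi\in K_t$.

\begin{defn}
For rationals $0<a<b$, let $A_{j,a,b}\subset K_b$ be the compact set of covectors
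$\xi$ such that $G_j$ contains both a pair $(\xi,t)$ with $t\leq a$ and a pair
$(\xi,t)$ with $t\geq b$.
\end{defn}

\begin{lem}\label{null}
The set $P(A_{j,a,b})$ has zero Lebesgue measure.
\end{lem}

\begin{proof}
By Proposition \ref{recurrence} with $\epsilon=(b-a)/2$, it suffices to show that
$\xi$ and $\Phi_s\xi$ cannot both belong to $A_{j,a,b}$ when $0<s<b-a$. If they do,
choose $t\geq b$ and $t'\leq a$ with $(\xi,t)\in G_j$ and $(\Phi_s\xi,t')\in G_j$.
Then $s+t'<t$. Set
$$
x=\gamma_\xi(0),\qquad x'=\gamma_\xi(s),\qquad y'=\gamma_\xi(s+t'),\qquad
y=\gamma_\xi(t).
$$
The points $(x,y)$ and $(x',y')$ are in $\Gamma$, and
$$
c(x,y)=t,\qquad c(x',y')=t',\qquad c(x,y')\leq s+t',\qquad c(x',y)\leq t-s.
$$
So \eqref{first} holds. But \eqref{second} fails, because
$$
(s+t')^2+(t-s)^2-t^2-t'^2=2s(s+t'-t)<0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{secondary}]
Let $\pi_0:M\times M\to M$ be the first projection. By Rademacher's theorem, Lemma
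\ref{null} and the absolute continuity of $\mu_0$, there is a Borel set
$Z\subset\pi_0(\Gamma)$ with $\mu_0(Z)=1$, on which $u$ is differentiable, and which
meets none of the countably many sets $P(A_{j,a,b})$.

Let $x\in Z$, and suppose that $(x,y)$ and $(x,y')$ belong to $\Gamma$ with
$y\neq y'$. They belong to the same $\Gamma_j$, and arise from pairs
$(\xi,t),(\xi',t')\in G_j$, say with $t\leq t'$. Then $t'>0$, so $\xi'=du_x$ by
Proposition \ref{finite}. If $t>0$, then $\xi=du_x$ as well, and if $t=0$ we are free
to take $\xi=\xi'$. Hence $\xi=\xi'$, and $t<t'$ because $y\neq y'$. For rationals
$t<a<b<t'$ we obtain $\xi\in A_{j,a,b}$, which contradicts $x\in Z$.

So each $x\in Z$ has exactly one target $F(x)$ with $(x,F(x))\in\Gamma$. Set $F(x)=x$
outside $Z$. The map $F$ is Borel, since for each closed set $D\subset M$
$$
Z\cap F^{-1}(D)=Z\cap\bigcup_j\pi_0\big(\Gamma_j\cap(M\times D)\big).
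$$
The plan $\mu$ is concentrated on the graph of $F$, so $\mu=(Id\times F)_\sharp\mu_0$.

Finally, the average of two minimizers is a minimizer, and is therefore concentrated
on a graph. Both are then concentrated on that graph, and they coincide. Theorems
\ref{secondary}, \ref{finsler} and \ref{mane} are proved.
\end{proof}

\section*{Appendix: the supercriticality hypothesis}

This appendix plays no role in the proof. It only justifies our reading of the
hypothesis of Theorem \ref{mane}.

\begin{prop}
On the sphere there are a Tonelli Lagrangian with $c^L(x,y)>0$ for all $x\neq y$, an
absolutely continuous $\mu_0$ and a measure $\mu_1$ for which no transport map is
optimal.
\end{prop}

\begin{proof}
Give $M=\Cm\cup\{\infty\}$ the round metric, and let $Q\subset\Cm$ be the square of
the Smith--Volterra--Cantor set. It has positive lower density at each of its points,
so it is regular for the Dirichlet problem by Wiener's criterion \cite{Ra}. The Green
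function $G:\Cm\setminus Q\to\,]0,\infty[$ with pole at infinity is thus harmonic and
proper, and tends to $0$ at $Q$. Choose a smooth $\rho>0$ on $]0,\infty[$ such that
$R=\int_0^\infty\rho$ is finite and $V=\rho(G)^2|\nabla G|^2$, extended by zero, is
$C^2$ on $M$. It suffices to take $\rho^2=\sum\epsilon_i\chi_i$, for a locally finite
partition of unity $(\chi_i)$ with compact supports and small enough $\epsilon_i>0$.

For $L=(|v|^2+V)/2$, the potential $c^L$ is the infimum of
$\int\sqrt V\,|\dot\gamma|\,dt$. The set $\{c^L(x,\cdot)=0\}$ is connected, as a
decreasing intersection of compact connected sets. It is contained in
$\{x\}\cup\{V=0\}$. This last set is totally disconnected, since the critical points
of $G$ are isolated. Hence $c^L(x,y)>0$ for $x\neq y$.

Outside $Q\cup\{\infty\}$, the gradient of $\int_0^G\rho$ has norm $\sqrt V$, so
$c^L(\cdot,\infty)\geq R$ on $Q$. Each critical point of $G$ attracts finitely many
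ascending gradient lines, and all the other lines go to $\infty$. Following them
gives $c^L(\cdot,\infty)\leq R$ on a dense set, hence everywhere.

Let $\mu_0$ be the normalized area on $Q$, and $\mu_1=(\mu_0+\delta_\infty)/2$. Every
transport map pays $R/2$ for the mass it sends to $\infty$. The infimum of the total
cost is $R/2$: cut $Q$ into small pieces, send half of each piece to $\infty$, and
spread the other half over that piece. An optimal map $F$ would therefore fix almost
every point of $E=F^{-1}(Q)$. This gives $1_E\,\mu_0=\mu_0/2$, which is impossible.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AA} G. Alberti and L. Ambrosio, \emph{A geometrical approach to monotone
functions in $\Rm^n$}, Math. Z. \textbf{230} (1999), 259--316.

\bibitem{Am} L. Ambrosio, \emph{Lecture notes on optimal transport problems}, Lecture
Notes in Math. \textbf{1812}, Springer, 2003, 1--52.

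\bibitem{AKP} L. Ambrosio, B. Kirchheim and A. Pratelli, \emph{Existence of optimal
transport maps for crystalline norms}, Duke Math. J. \textbf{125} (2004), 207--241.

\bibitem{AP} L. Ambrosio and A. Pratelli, \emph{Existence and stability results in
the $L^1$ theory of optimal transportation}, Lecture Notes in Math. \textbf{1813},
Springer, 2003, 123--160.

\bibitem{Ar} M.-C. Arnaud, \emph{Pseudographs and the Lax--Oleinik semi-group: a
geometric and dynamical interpretation}, Nonlinearity \textbf{24} (2011), 71--78.

\bibitem{AM} R. Assouline and D. Manini, \emph{$L^1$ localization for
extended-real-valued Lagrangians and the electromagnetic Monge problem},
arXiv:2611.37769.

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An introduction to
Riemann--Finsler geometry}, Springer, 2000.

\bibitem{BB} P. Bernard and B. Buffoni, \emph{The Monge problem for supercritical
Ma\~n\'e potentials on compact manifolds}, Adv. Math. \textbf{207} (2006), 691--706.

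\bibitem{BC} S. Bianchini and F. Cavalletti, \emph{The Monge problem for distance
cost in geodesic spaces}, Comm. Math. Phys. \textbf{318} (2013), 615--673.

\bibitem{CFM} L. Caffarelli, M. Feldman and R. J. McCann, \emph{Constructing optimal
maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer.
Math. Soc. \textbf{15} (2002), 1--26.

\bibitem{CD} T. Champion and L. De Pascale, \emph{The Monge problem for strictly
convex norms in $\Rm^d$}, J. Eur. Math. Soc. \textbf{12} (2010), 1355--1369; and
\emph{The Monge problem in $\Rm^d$}, Duke Math. J. \textbf{157} (2011), 551--572.

\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain,
\emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom.
Funct. Anal. \textbf{8} (1998), 788--809.

\bibitem{EG} L. C. Evans and W. Gangbo, \emph{Differential equations methods for the
Monge--Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. \textbf{137} (1999),
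no. 653.

\bibitem{Fa} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes.

\bibitem{FM} M. Feldman and R. J. McCann, \emph{Monge's transport problem on a
Riemannian manifold}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1667--1697.

\bibitem{Fi} A. Figalli, \emph{The Monge problem on non-compact manifolds}, Rend.
Sem. Mat. Univ. Padova \textbf{117} (2007), 147--166.

\bibitem{ISM} R. Iturriaga and H. S\'anchez-Morgado, \emph{Finsler metrics and action
potentials}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3311--3316.

\bibitem{MPW} R. J. McCann, B. Pass and M. Warren, \emph{Rectifiability of optimal
transportation plans}, Canad. J. Math. \textbf{64} (2012), 924--934.

\bibitem{Mi} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space},
Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge
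University Press, 1995.

\bibitem{Sa} F. Santambrogio, \emph{Optimal transport for applied mathematicians},
Birkh\"auser, 2015.

\bibitem{Su} V. N. Sudakov, \emph{Geometric problems in the theory of
infinite-dimensional probability distributions}, Proc. Steklov Inst. Math.
\textbf{141} (1979).

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{On the Monge mass transfer
problem}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 19--31.

\end{thebibliography}
\end{small}

\end{document}
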